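# Optimal accuracy and resolution for data assimilation of the 2D Navier–Stokes equations with noisy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessaih, Olson and Titi showed that a periodic two-dimensional flow with Grashof number $G$ can be recovered from $N\gtrsim G^2$ local averages with noise level $\sigma$, with mean-square error $O(\sigma^2G^4/N)$. We show that their main theorem holds as soon as $N\gtrsim G\log^2G$. We then determine the best accuracy that any algorithm can achieve. For $N\gtrsim G\log G$ local averages or point values, there is an estimator with time-averaged error $O(\sigma^2G^{4/3}/N)$ at every noise level. This is sharp up to an absolute constant as $\sigma\to0$. For $N\le G^{1-\delta}$, no estimator has a noise amplification factor that is polynomial in $G$.

## 1. Setting and results

We normalize the viscosity to $1$ and work on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $H$ and $V$ be the mean-zero divergence-free fields in $L^2$ and $H^1$. Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, $\|v\|=|\nabla v|$, and $\|\cdot\|_q$ for the $L^q$ norm. Let $\Pi$ be the orthogonal projection onto $H$, $A=-\Delta$, and $B(u,v)=\Pi(u\cdot\nabla v)$. The unknown flow is a strong solution of
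$$U'+AU+B(U,U)=f,\qquad f\in H,\quad |f|\le G,\quad G\ge3,$$
where $f$ is known and time independent. On the global attractor $\mathcal A$ one has $\|U\|\le G$ and $\int_t^{t+1}|AU|^2\le2G^2$; see [T]. Constants $c,C$ are absolute unless stated otherwise.

**Observations.** We use the model of [BOT]. Divide the torus into $N$ squares of side $h=2\pi/\sqrt N$. Let $X\subset L^2$ be the space of vector fields that are constant on each square. Define $Iv\in X$ by taking either the average of $v$ on each square (*volume data*) or its value at one arbitrary fixed point of each square (*nodal data*). In both cases, by the scaled Poincaré and Sobolev inequalities,
$$|Iv|\le2\pi\|v\|_\infty,\qquad |v-Iv|\le C(h\|v\|+h^2|Av|).\tag{1}$$
Each of the $2N$ scalar measurements carries independent white noise of intensity $\sigma^2/2$. Equivalently, we observe
$$dY=IU\,dt+\varepsilon\,dW,\qquad Y(0)=0,\qquad \varepsilon^2=\sigma^2h^2/2=2\pi^2\sigma^2/N,$$
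where $W$ is a standard Brownian motion in $X$.

**Nudging.** The algorithm of [AOT, BOT] is
$$du+(Au+B(u,u))\,dt=\big(f-\mu\Pi R_h(u-U)\big)dt+\mu\,dW_Q .\tag{2}$$
Here $W_Q$ is the interpolated noise, a Brownian motion in $H$ with covariance $Q$. The linear interpolant $R_h$ satisfies one of
$$\text{(R1)}\quad|v-R_hv|^2\le c_1h^2\|v\|^2,\qquad \text{(R2)}\quad|v-R_hv|^2\le c_1h^2\|v\|^2+c_2h^4|Av|^2 .$$
In case (R2), $R_h$ takes values in $H^1$ and $\Sigma=\operatorname{Tr}(A^{1/2}QA^{1/2})$ is finite. As in [BOT], we always assume $2c_1\mu h^2\le1$ in case (R1) and $2\max(c_1,\sqrt{c_2})\mu h^2\le1$ in case (R2). Then (2) is well posed, with finite second moments in $H$ and $V$ respectively [BOT, Theorems 3.1, 3.2]. The interpolants constructed there have $\operatorname{Tr}Q\le C\sigma^2$ and, in the nodal case, $\Sigma\le C\sigma^2N$.

### Previous results

The main theorem of [BOT], Theorem 4.1, states that under (R1) and $\mu\ge CG^2$,
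$$\limsup_{t\to\infty}\mathbb E|u-U|^2\le\mu\operatorname{Tr}Q .$$
This needs $N\gtrsim G^2$ sensors. After local averaging of the data it gives error $C\sigma^2G^4/N$ (their Corollary 4.3).

Under (R2) and $\mu\ge CG\log G$, their Theorem 4.5 gives
$$\limsup_{t\to\infty}\mathbb E\|u-U\|^2\le4\mu\Sigma\exp(CG^2\log^2G/\mu).$$
They remove the exponential by taking $N\gtrsim G^2\log^2G$, which gives error $C\sigma^2G^6\log^6G/N$ in $V$ (their Corollary 4.8).

Without noise, $CG$ nodes or volume elements are determining [JT], and nudging converges with $CG\log G$ of them [AOT]. With noise, there are accuracy theorems for 3DVAR and ensemble Kalman filters [BLSZ, BB], for the Bayesian filter [SS], for stochastically forced flows [BFLZ], and for multiplicative observation noise [BDHPZ]. To my knowledge, these works do not improve the above powers of $G$ for the present problem, and no lower bound valid for all estimators was known.

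### New results

The first theorem lowers the threshold in [BOT] from $G^2$ to $G\log^2G$ and removes the exponential.

**Theorem 1.** Let $\mu\ge CG\log^2G$, let $U$ be any strong solution, and let $u$ solve (2) with $u(0)\in V$. Put $v=U-u$ and fix $T>0$.

(a) Under (R1),
$$\limsup_{t\to\infty}\mathbb E|v|^2\le\mu\operatorname{Tr}Q,\qquad \limsup_{t\to\infty}\frac1T\int_t^{t+T}\mathbb E\|v\|^2\le\Big(\frac1T+\mu\Big)\mu\operatorname{Tr}Q .$$

(b) Under (R2), with $\Sigma_\mu=\Sigma+\mu\operatorname{Tr}Q$,
$$\limsup_{t\to\infty}\mathbb E\big(\|v\|^2+\mu|v|^2\big)\le2\mu\Sigma_\mu,\qquad \limsup_{t\to\infty}\frac1T\int_t^{t+T}\mathbb E|Av|^2\le\Big(\frac4T+2\mu\Big)\mu\Sigma_\mu .$$

These limits are uniform over $U(0)\in\mathcal A$.

For the nodal interpolant, $\Sigma_\mu\le C\sigma^2N$, the same bound as for $\Sigma$.

Our main result concerns all algorithms. An *estimator* is an $H$-valued non-anticipating measurable functional $\hat u$ of $Y$. It may depend on $f$, $\sigma$ and the sensors. Define the minimax error
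$$\mathcal E(f,\sigma)=\inf_{\hat u}\ \limsup_{t\to\infty}\ \sup_{U(0)\in\mathcal A}\ \int_t^{t+1}\mathbb E|\hat u(s)-U(s)|^2ds .$$

**Theorem 2.** Let $N\ge CG\log G$, with volume or nodal data.

(a) For every $f$ with $|f|\le G$ and every $\sigma>0$,
$$\mathcal E(f,\sigma)\le C\,\frac{\sigma^2G^{4/3}}N .$$
The same estimator has error at most $C\sigma^2G^{7/3}\log G/N$ when $|\cdot|$ is replaced by $\|\cdot\|$.

(b) For every $G\ge C$ there is a smooth $f$ with $|f|\le G$ such that
$$\liminf_{\sigma\to0}\sigma^{-2}\mathcal E(f,\sigma)\ge c\,\frac{G^{4/3}}N .$$

**Theorem 3.** For every integer $n\ge2$ there is $c_n>0$ with the following property. If $N\le c_nG$, with volume or nodal data, then some smooth $f$ with $|f|=G$ satisfies
$$\liminf_{\sigma\to0}\sigma^{-2}\mathcal E(f,\sigma)\ge c_n(G/N)^n .$$

Thus, when $N\lesssim G^{1-\delta}$, no bound of the form $\mathcal E\le C\sigma^2G^a$ can hold. So the power of $G$ in the hypothesis of Theorem 2 is optimal. The same is true of Theorem 1: if (a) held uniformly on $\mathcal A$ with $\mu\asymp G^{1-\delta}$, then $N\asymp\mu$ volume sensors would give $\mathcal E\le C\sigma^2G$.

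The lower bounds concern the worst force, small noise, and guarantees that are uniform over the attractor. We do not decide whether the logarithms in the hypotheses are necessary, and we make no claim that the estimator in Theorem 2 is computationally efficient.

## 2. Vorticity bounds and the proof of Theorem 1

The exponential in [BOT] arises because $|AU|$ is of order $G$ only on average in time. We use instead a bound of order $G$ that holds at every time.

**Lemma 4.** Let $\omega=\operatorname{curl}U$. Then $\|\omega(t)\|_q\le C_1qG$ for all $2\le q<\infty$ and all sufficiently large $t$. On $\mathcal A$ this holds for all $t$.

*Proof.* Fix $t\ge1$ and a smooth $\theta_0$ with $\|\theta_0\|_{q'}\le1$. Let $\theta$ solve
$$\partial_\tau\theta-U(t-\tau)\cdot\nabla\theta=\Delta\theta,\qquad 0<\tau<t,$$
with initial value $\theta_0$ minus its mean. The $L^1$ norm of $\theta$ does not increase, and $\frac d{d\tau}|\theta|^2=-2|\nabla\theta|^2$. Nash's inequality $|\theta|^2\le C\|\theta\|_1|\nabla\theta|$ therefore gives $|\theta(\tau)|\le C\tau^{-1/2}\|\theta_0\|_1$, independently of $U$. Interpolation with the $L^2$ bound, and then Poincaré's inequality, give
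$$|\theta(\tau)|\le C\tau^{-1/2+1/q},\qquad |\theta(\tau)|\le Ce^{-\tau}\quad(\tau\ge1).$$
The energy identity also gives $\int_a^b|\nabla\theta|\,d\tau\le(b-a)^{1/2}|\theta(a)|$. Summing over dyadic intervals in $(0,1)$ and unit intervals afterwards,
$$\int_0^t|\nabla\theta|\,d\tau\le C\sum_{j\ge1}2^{-j/q}+C\le Cq .$$
Since $\omega_t+U\cdot\nabla\omega=\Delta\omega+\operatorname{curl}f$, duality yields
$$|\langle\omega(t),\theta_0\rangle|\le|\omega(0)|\,|\theta(t)|+|f|\int_0^t|\nabla\theta|\,d\tau\le Ce^{-t}|\omega(0)|+CqG .$$
This proves the first claim. The second follows from the invariance of $\mathcal A$. ∎

From now on put
$$p=4+\log G,\qquad M=C_1pG .$$

**Lemma 5.** There is an absolute constant $K\ge\max(20,C_1)$ such that the following hold for $v\in D(A)$ and $w\in V$ with $\|\operatorname{curl}w\|_p\le2M$:
$$|\langle B(w,v)+B(v,w),Av\rangle|\le\tfrac1{10}|(A+a)v|^2\qquad\text{if }a\ge KGp,\tag{3}$$
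$$|\langle B(v,w),v\rangle|\le\tfrac1{10}\big(\|v\|^2+a|v|^2\big)\qquad\text{if }a\ge KGp^2 .\tag{4}$$

*Proof.* Let $1/r=1/2-1/p$. Hölder's and Ladyzhenskaya's inequalities give $\|v\|_r\le C|v|^{1-2/p}\|v\|^{2/p}$. With $\xi=\operatorname{curl}v$, the inner product in (3) equals $-\int(\operatorname{curl}w)\,v\cdot\nabla\xi$. Each of $|Av|$, $a^{1/2}\|v\|$ and $a|v|$ is at most $|(A+a)v|$. So the left side of (3) is at most
$$CMa^{-1+1/p}|(A+a)v|^2 .$$
By the Calderón–Zygmund inequality, $\|\nabla w\|_p\le CpM$. So the left side of (4) is at most
$$CpMa^{-1+1/p}\big(\|v\|^2+a|v|^2\big).$$
Finally, $G^{1/p}\le e$ and $p^{2/p}\le2$. Hence $a\ge KGp^j$ implies $a^{1-1/p}\ge K^{3/4}Gp^j/(2e)$ for $j=1,2$. Take $K$ large. ∎

Write
$$\mathcal B(v)=B(U,U)-B(U-v,U-v)=B(U,v)+B(v,U)-B(v,v).$$
We have $\langle B(v,v),Av\rangle=0$ and $\langle B(w,v),v\rangle=0$. So Lemma 5 with $w=U$ bounds both $\langle\mathcal B(v),Av\rangle$ and $\langle\mathcal B(v),v\rangle$.

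Below, $\mathcal M$ denotes a local martingale that may change from line to line. Expectations of inequalities containing $\mathcal M$ are taken by localization and Fatou's lemma.

**Proof of Theorem 1.** Work at times when Lemma 4 holds, and put $A_\mu=A+\mu$. Then
$$dv+(A_\mu v+\mathcal B(v))\,dt=\mu\Pi(v-R_hv)\,dt-\mu\,dW_Q .$$
Let $Z=\langle A_\mu v,v\rangle=\|v\|^2+\mu|v|^2$.

In case (a), $2\mu|v-R_hv||v|\le Z/\sqrt2$. Itô's formula and (4) give
$$d|v|^2+Z\,dt\le\mu^2\operatorname{Tr}Q\,dt+d\mathcal M .$$

In case (b),
$$\mu^2|v-R_hv|^2\le\tfrac\mu2\|v\|^2+\tfrac14|Av|^2\le\tfrac14|A_\mu v|^2 .$$
Also $\mu Z\le|A_\mu v|^2$, so (3) and (4) give $2|\langle\mathcal B(v),A_\mu v\rangle|\le\frac25|A_\mu v|^2$. Hence
$$dZ+\tfrac12|A_\mu v|^2dt\le\mu^2\Sigma_\mu\,dt+d\mathcal M .$$

In each case Gronwall's inequality gives the first bound, and integration over $[t,t+T]$ gives the second. On $\mathcal A$ these inequalities hold from time $0$, which gives uniformity. ∎

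## 3. A trace inequality without a logarithm

Let $H_m\subset H$ be spanned by the Fourier modes with $0<|k|\le m$, and let $\Pi_m$ be the $L^2$-orthogonal projection onto it. **We give $H_m$ the inner product $(u,v)_V=\langle Au,v\rangle$.** Adjoints and operator inequalities refer to this inner product.

**Lemma 6.** Let $w\in D(A)$ and $\mathcal K_wz=\Pi_m(B(w,z)+B(z,w))$. Let $\Gamma$ be a self-adjoint operator on $H_m$ with $0\le\Gamma\le1$, and put $\Theta=\operatorname{Tr}(A\Gamma)$. Then
$$\operatorname{Tr}\Gamma\le C\Theta^{1/2},\qquad|\operatorname{Tr}(\mathcal K_w\Gamma)|\le C|Aw|\,\Theta^{1/4}.$$

*Proof.* The curl identifies $H_m$ isometrically with a space of scalar trigonometric polynomials in $L^2$. Under this identification, $\mathcal K_w$ is the compression of
$$\xi\mapsto w\cdot\nabla\xi+(\nabla^\perp\Delta^{-1}\xi)\cdot\nabla\operatorname{curl}w .$$
The first term is antisymmetric and contributes nothing to the trace.

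We evaluate the second term in the real orthonormal Fourier basis $\xi_k$, rather than in an eigenbasis of $\Gamma$. Put $\gamma_k=\langle\Gamma\xi_k,\xi_k\rangle\in[0,1]$. Then
$$|\Gamma\xi_k|^2\le\gamma_k,\qquad\sum_k|k|^2\gamma_k=\Theta,\qquad\|\nabla^\perp\Delta^{-1}\xi_k\|_\infty\le C/|k| .$$
Consequently, for any $\rho>0$,
$$|\operatorname{Tr}(\mathcal K_w\Gamma)|\le C|Aw|\sum_k\frac{\gamma_k^{1/2}}{|k|}\le C|Aw|\bigg(\sum_{0<|k|\le\rho}\frac1{|k|}+\Theta^{1/2}\Big(\sum_{|k|>\rho}|k|^{-4}\Big)^{1/2}\bigg).$$
The bracket is at most $C(\rho+\Theta^{1/2}/\rho)$. Similarly, $\operatorname{Tr}\Gamma\le C\rho^2+\Theta/\rho^2$. Take $\rho=\Theta^{1/4}$; the case $\Theta=0$ is trivial. ∎

**Remark.** The corresponding trace estimates in [CFT, DG] contain a logarithm. For an orthogonal projection $\Gamma$ of rank $n$, Lemma 6, which is uniform in $m$, gives
$$\operatorname{Tr}\big((-A-\mathcal K_U)\Gamma\big)\le-cn^2+C|AU|^{4/3}.$$
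Inserted in the volume-contraction argument of [CFT], this gives $\dim\mathcal A\le CG^{2/3}$, without the factor $(1+\log G)^{1/3}$. This matches the lower bound of [L]. We do not use this consequence below.

## 4. Proof of Theorem 2(a)

We first construct a denoised signal $b\approx IU$, and then feed it to an observer. Throughout this section $U(0)\in\mathcal A$.

We use Gronwall's inequality in the following form. Suppose $Z,D,g\ge0$, $Z(0)$ is deterministic, and $dZ+(Z+D)dt\le g\,dt+d\mathcal M$. Multiplying by $e^t$ and integrating gives
$$\mathbb E\int_t^{t+1}D\le e^{-t}\Big(Z(0)+\mathbb E\int_0^{t+1}e^sg(s)\,ds\Big).\tag{5}$$

### 4.1. An observer

Put
$$\kappa^2=KGp,\qquad\Lambda=A+\kappa^2,\qquad F=\kappa^4A^{-1}\Pi_\kappa .$$
Note that $M\le\kappa^2$ and $|\Lambda v|^2\ge|Av|^2+40\|v\|^2$.

If $N\ge CG\log G$ with $C$ large, then (1) gives $\kappa^2|v-Iv|\le\frac1{20}|\Lambda v|$. Checking each Fourier mode gives $|Av|^2+\kappa^4|\Pi_\kappa v|^2\ge\frac14|\Lambda v|^2$ and $|Av|^2+\kappa^4|v|^2\ge\frac12|\Lambda v|^2$. Therefore
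$$|Av|^2+\langle FIv,Av\rangle\ge\tfrac15|\Lambda v|^2,\qquad|Av|^2+\kappa^4|Iv|^2\ge\tfrac15|\Lambda v|^2 .\tag{6}$$

For $u_0\in V$, define $u$ by
$$du+(Au+B(u,u))\,dt=f\,dt+F(dY-Iu\,dt),\qquad u(0)=u_0.\tag{7}$$
The operator $F$ takes values in a fixed space of trigonometric polynomials, and $|Iu|\le C|u|^{1/2}|Au|^{1/2}$. So the usual Galerkin argument, applied to $u-FY$, gives a unique global solution in $C_tV\cap L^2_{t,\mathrm{loc}}D(A)$ for each continuous path $Y$. The solution is non-anticipating.

Let $v=U-u$ and $d_0=\|v(0)\|$. The Hilbert–Schmidt norm of $F:X\to V$ is at most $C\kappa^5$. By (3), (6) and Itô's formula,
$$d\|v\|^2+\tfrac15|\Lambda v|^2dt\le C\kappa^{10}\varepsilon^2dt-2\varepsilon\kappa^4\langle\Pi_\kappa v,dW\rangle .$$
Applying Itô's formula also to $\|v\|^4$, and using Young's inequality, we get for $j=1,2$
$$d\|v\|^{2j}+\big(\|v\|^{2j}+\tfrac15\|v\|^{2j-2}|Av|^2\big)dt\le C(\kappa^{10}\varepsilon^2)^jdt+d\mathcal M .$$
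By (5),
$$\mathbb E\int_t^{t+1}\|v\|^{2j-2}|Av|^2\le Ce^{-t}d_0^{2j}+C(\kappa^{10}\varepsilon^2)^j,\qquad j=1,2.\tag{8}$$

### 4.2. Small noise: a Kalman correction

Set $m=\kappa^{10}$ and $\varepsilon_0=\kappa^{-10}$.

**Proposition 7.** Let $\varepsilon\le\varepsilon_0$ and $u_0\in V$. There is an $X$-valued non-anticipating functional $b$ of $Y$ such that, for all $U(0)\in\mathcal A$ and $t\ge0$,
$$\mathbb E\int_t^{t+1}|IU-b|^2\le C\varepsilon^2G^{4/3}+C(1+t)e^{-t}(d_0^2+d_0^4),\qquad d_0=\|U(0)-u_0\| .$$

We use a Kalman filter linearized about the separate observer $u$. This architecture is the "exogenous Kalman filter" of [JF].

*Proof.* **Step 1: the linearized error equation.** Put $\bar u=u$ when $\|\operatorname{curl}u\|_p\le2M$, and $\bar u=0$ otherwise. Let $L(t)=-A-\mathcal K_{\bar u(t)}$ on $H_m$. This is a bounded, progressively measurable matrix process.

We claim that
$$|\mathcal B(v)-B(\bar u,v)-B(v,\bar u)|\le C\|v\||Av| .\tag{9}$$
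If $\bar u=u$, the left side is $|B(v,v)|$ and the claim is clear. Otherwise $M\le\|\operatorname{curl}v\|_p\le Cp|Av|$, so $G\le C|Av|$. Lemma 4 with $q=4$ gives $\|U\|_\infty+\|\nabla U\|_4\le CG$. Hence
$$|\mathcal B(v)|\le CG\|v\|+C\|v\||Av|\le C\|v\||Av| ,$$
which proves (9).

Let $x=\Pi_mv$ and $y=v-x$. Then $\|y\|+\|y\|_\infty\le C|Av|/m$ and $|B(\bar u,y)+B(y,\bar u)|\le CM\|y\|$. Therefore
$$dx=(Lx+r)\,dt-F(dY-Iu\,dt),$$
where the remainder $r\in H_m$ satisfies
$$|r|+|Iy|\le C\|v\||Av|+CM|Av|/m .\tag{10}$$

**Step 2: the filter.** Let $J:H_m\to X$ be the restriction of $I$. Solve
$$P'=LP+PL^*+P+A-PJ^*JP,\qquad P(0)=1,$$
$$dz=Lz\,dt-F(dY-Iu\,dt)+PJ^*\big(dY-I(u+z)\,dt\big),\qquad z(0)=0,$$
and set $b=I(u+z)$.

The first equation has the form $P'=\tilde LP+P\tilde L^*+A$, with $\tilde L=L+\frac12-\frac12PJ^*J$. So $P$ stays positive definite.

We show that $P\le2\kappa^4$, which also gives global existence. By (3) and (6),
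$$(L\zeta,\zeta)_V\le\kappa^4|J\zeta|^2-\tfrac1{10}|\Lambda\zeta|^2\qquad(\zeta\in H_m).$$
If $P\zeta=\rho\zeta$ with $\|\zeta\|=1$ and $\rho\ge2\kappa^4$, it follows that
$$(P'\zeta,\zeta)_V\le\rho(2\kappa^4-\rho)|J\zeta|^2+\Big(-\frac\rho5+\frac\rho{40}+1\Big)|\Lambda\zeta|^2\le0 .$$
Thus the largest eigenvalue of $P$, which is locally Lipschitz in time, cannot exceed $2\kappa^4$.

**Step 3: the filter error.** Let $\eta=x-z$. Then $IU-b=J\eta+Iy$ and
$$d\eta=(L\eta+r)\,dt-PJ^*\big((J\eta+Iy)\,dt+\varepsilon\,dW\big).$$
Put $S=P^{-1}$, so that $S'=-SL-L^*S-S-SAS+J^*J$. For $Z=(S\eta,\eta)_V$, Itô's formula gives
$$dZ=\Big(-Z-|AS\eta|^2+2\langle AS\eta,r\rangle-|J\eta|^2-2\langle J\eta,Iy\rangle+\varepsilon^2\operatorname{Tr}(JPJ^*)\Big)dt+d\mathcal M .$$
Hence
$$dZ+\big(Z+\tfrac12|J\eta|^2\big)dt\le\big(|r|^2+2|Iy|^2+\varepsilon^2\operatorname{Tr}(JPJ^*)\big)dt+d\mathcal M .\tag{11}$$

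**Step 4: the covariance.** Define the $C^1$ function $\phi$ by $\phi(s)=0$ for $s\le1$ and $\phi(s)=\log s-1+1/s$ for $s\ge1$. Put
$$\Phi=\operatorname{Tr}\phi(P),\qquad\Gamma=P\phi'(P)=(1-P^{-1})_+,\qquad\Theta=\operatorname{Tr}(A\Gamma).$$
Elementary scalar inequalities give
$$0\le\phi'(P)\le\Gamma\le1,\qquad P^2\phi'(P)\ge P-1,\qquad 0\le\phi(P)\le\log(2\kappa^4)\,\Gamma .$$
The Riccati equation therefore gives
$$\begin{aligned}\Phi'&=2\operatorname{Tr}(L\Gamma)+\operatorname{Tr}\Gamma+\operatorname{Tr}(A\phi'(P))-\operatorname{Tr}\big(JP^2\phi'(P)J^*\big)\\&\le-\Theta+2|\operatorname{Tr}(\mathcal K_{\bar u}\Gamma)|+\operatorname{Tr}\Gamma-\operatorname{Tr}(JPJ^*)+\operatorname{Tr}(J^*J).\end{aligned}$$
By the first bound in (1), $\operatorname{Tr}(J^*J)\le C\sum_{0<|k|\le m}|k|^{-2}\le Cp$. Lemma 6 and Young's inequality now give
$$\Phi'+\Phi+\operatorname{Tr}(JPJ^*)\le-\Theta+C|A\bar u|\Theta^{1/4}+Cp\,\Theta^{1/2}+Cp\le C\big(|A\bar u|^{4/3}+p^2\big).\tag{12}$$

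**Step 5: conclusion.** Let $\Psi=Z+\varepsilon^2\Phi$, so that $\Psi(0)\le d_0^2$. By (11) and (12),
$$d\Psi+\big(\Psi+\tfrac12|J\eta|^2\big)dt\le g\,dt+d\mathcal M,\qquad g=|r|^2+2|Iy|^2+C\varepsilon^2\big(|A\bar u|^{4/3}+p^2\big).$$
We have $|A\bar u|^{4/3}\le C(|AU|^{4/3}+1+|Av|^2)$ and $\int_t^{t+1}|AU|^{4/3}\le CG^{4/3}$. Our choices of $m$ and $\varepsilon_0$ ensure that $\kappa^{20}\varepsilon^2\le1$ and $M^2\kappa^{10}/m^2\le1$. So (8) and (10) give
$$\mathbb E\int_t^{t+1}g\le C\varepsilon^2G^{4/3}+Ce^{-t}(d_0^2+d_0^4).$$
Apply (5) and use $|IU-b|^2\le2|J\eta|^2+g$. ∎

### 4.3. Larger noise

We first need a crude covering bound, obtained by the standard smoothing argument.

**Lemma 8.** The attractor has an $\varepsilon_0$-net in $V$ whose cardinality $n_0$ satisfies $\log n_0\le CGp^4\le CG^{4/3}$.

*Proof.* Let $a=KGp^2$, and let $v$ now denote the difference of two solutions on $\mathcal A$. By Lemma 5,
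$$\tfrac d{dt}|v|^2+\|v\|^2\le a|v|^2,\qquad\tfrac d{dt}\|v\|^2\le a^2|v|^2 .$$
Consequently
$$\|v(1/a)\|^2\le a\int_0^{1/a}\big(\|v\|^2+a|v|^2\big)\le Ca|v(0)|^2 .$$
The time-$1/a$ map sends $\mathcal A$ onto itself. By the last inequality, it sends a subset of $H$-diameter $\delta$ into a $V$-ball of radius $C\sqrt a\,\delta$.

Relative to the centre of such a ball, the modes with $|k|^2>C'a$ have $H$-norm at most $\delta/8$. The other modes span a space of dimension at most $Ca$. So the ball is covered by $\exp(Ca\log a)$ sets of $H$-diameter $\delta/2$.

Start with $\delta=2G$, iterate $Cp$ times, and apply the map once more to pass to the $V$ norm. This gives $\log n_0\le Cpa\log a\le CGp^4$. ∎

**Proposition 9.** For $\varepsilon>\varepsilon_0$ there is a non-anticipating $b$ such that $\mathbb E\int_t^{t+1}|IU-b|^2\le C\varepsilon^2G^{4/3}$ for all $t\ge0$ and $U(0)\in\mathcal A$.

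The proof combines the relation between relative entropy and filtering error [D] with a mixture over a net, as in [YB].

*Proof.* Work first on $[0,1]$. Let $\mathbb P_U^\varepsilon$ be the law of $Y$. Suppose $\beta$ is bounded and non-anticipating, and let $\mathbb Q$ be the law of the weak solution of $dY=\beta(t,Y)dt+\varepsilon\,dW$. Girsanov's theorem gives
$$\operatorname{KL}(\mathbb P_U^\varepsilon\,\|\,\mathbb Q)=\frac1{2\varepsilon^2}\,\mathbb E\int_0^1|IU-\beta|^2,\tag{13}$$
where the expectation is under $\mathbb P_U^\varepsilon$.

For each point $u_i$ of the net, take the functional of Proposition 7 with noise level $\varepsilon_0$ and $u_0=u_i$. Project its values onto a closed ball of $X$ containing $I\mathcal A$; this cannot increase the error. Call the result $\beta_i$, and let $\mathbb Q_i$ be the corresponding law at noise level $\varepsilon_0$.

For each $U$, some $i$ has $d_0\le\varepsilon_0$. For that $i$, Proposition 7 and (13) give $\operatorname{KL}(\mathbb P_U^{\varepsilon_0}\|\mathbb Q_i)\le CG^{4/3}$. The mixture $\bar{\mathbb Q}=n_0^{-1}\sum_i\mathbb Q_i$ therefore satisfies
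$$\operatorname{KL}(\mathbb P_U^{\varepsilon_0}\|\bar{\mathbb Q})\le\log n_0+CG^{4/3}\le CG^{4/3}\qquad\text{for all }U(0)\in\mathcal A .$$

Now add to the path an independent Brownian motion with variance $\varepsilon^2-\varepsilon_0^2$ per unit time. This sends $\mathbb P_U^{\varepsilon_0}$ to $\mathbb P_U^\varepsilon$, sends $\bar{\mathbb Q}$ to some law $\mathbb Q'$, and does not increase relative entropy.

Under $\mathbb Q'$, the path is an Itô process with noise level $\varepsilon$ and a bounded drift adapted to a larger filtration. By the innovations theorem [LS, Chapter 7], $\mathbb Q'$ is the law of a solution of $dY=b(t,Y)dt+\varepsilon\,dW$. Here $b$ is the conditional expectation of that drift given the past of the path. It is bounded and does not depend on $U$. It is defined almost everywhere for Wiener measure, and hence for each $\mathbb P_U^\varepsilon$.

By (13), $\mathbb E\int_0^1|IU-b|^2\le C\varepsilon^2G^{4/3}$. On each interval $[j,j+1]$, apply the same functional to $Y(j+\cdot)-Y(j)$. ∎

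### 4.4. Recovering the whole field

Take $b$ from Proposition 7 with $u_0=0$ if $\varepsilon\le\varepsilon_0$, and from Proposition 9 otherwise. Define
$$\hat u'+A\hat u+B(\hat u,\hat u)=f+F(b-I\hat u),\qquad\hat u(0)=0 .$$
For $w=U-\hat u$, (3) and (6) give
$$\tfrac d{dt}\|w\|^2+\tfrac15|\Lambda w|^2\le2\kappa^4|b-IU||w|\le\tfrac1{10}|\Lambda w|^2+10\kappa^4|b-IU|^2 .$$
By (5), with $D=\frac1{20}|\Lambda w|^2$,
$$\limsup_{t\to\infty}\sup_{U(0)\in\mathcal A}\mathbb E\int_t^{t+1}|\Lambda w|^2\le C\kappa^4\varepsilon^2G^{4/3}.$$
Since $|\Lambda w|^2\ge\kappa^4|w|^2+\kappa^2\|w\|^2$ and $\varepsilon^2=2\pi^2\sigma^2/N$, both claims of Theorem 2(a) follow. ∎

## 5. Lower bounds

### 5.1. The cost of unstable directions

Let $U_*$ be a smooth steady state, and now let $L=-A-B(U_*,\cdot)-B(\cdot,U_*)$ on $H$. Let $E$ be the real spectral subspace of the eigenvalues with positive real part. It is finite-dimensional, and $e^{sL}$ is defined on it for all real $s$. For $\varphi\in E$ put
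$$\mathcal J(\varphi)=\int_{-\infty}^0|Ie^{sL}\varphi|^2ds .$$

**Lemma 10.** If $\varphi_1,\dots,\varphi_d\in E$ are orthonormal in $H$, then, with $1/0=\infty$,
$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\mathcal E\ge\sum_j\mathcal J(\varphi_j)^{-1}.$$

*Proof.* We first parametrize the unstable manifold. Let $\Pi_+$ be the spectral projection onto $E$, and let $\Pi_-=1-\Pi_+$. Choose $\beta>0$ smaller than every positive real part of an eigenvalue. For $a\in E$, consider
$$y(s)=e^{sL}a+\int_s^0e^{(s-\tau)L}\Pi_+B(y,y)(\tau)\,d\tau-\int_{-\infty}^se^{(s-\tau)L}\Pi_-B(y,y)(\tau)\,d\tau$$
in the space of continuous paths with norm $\sup_{s\le0}e^{-\beta s}|A^{3/4}y(s)|$.

The map $B$ is bounded from $D(A^{3/4})^2$ to $H$. Also $|A^{3/4}e^{tL}\Pi_-g|\le C_{U_*}t^{-3/4}e^{\beta t}|g|$ for $t>0$. So the two integrals define a bounded quadratic map on this space. By the implicit function theorem there is a solution $y_a$ for small $a$. It is $C^1$ in $a$, with derivative $e^{sL}$ at $a=0$.

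The solution $U_*+y_a$ extends to a complete bounded trajectory, so it lies in $\mathcal A$. Note also that $I$ is bounded on $D(A^{3/4})$.

Fix $t$ and an estimator. Take $U(s)=U_*+y_a(s-t-1)$ for $s\le t+1$. Draw $a$ from a smooth density $\varrho$ on $E$ with finite Fisher information and support in $|a|\le\delta$.

Fix $\tau\in[-1,0]$ and $j$. Let $\partial$ denote the derivative with respect to $a$ in the direction $e^{-\tau L}\varphi_j$. By Girsanov's theorem, the score of the data up to time $t+1+\tau$ in this direction is $\varepsilon^{-1}\int_0^{t+1+\tau}\langle I\partial U,dW\rangle$. The van Trees inequality [GL], which is integration by parts in $a$ followed by Cauchy–Schwarz, gives
$$\int\varrho\;\mathbb E\langle(\hat u-U)(t+1+\tau),\varphi_j\rangle^2da\ \ge\ \frac{\big(\int\varrho\,\langle\partial y_a(\tau),\varphi_j\rangle\,da\big)^2}{\varepsilon^{-2}\int\varrho\int_{-\infty}^\tau|I\partial y_a|^2ds\,da+\int(\partial\varrho)^2/\varrho\,da}.$$
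As $\delta\to0$, the numerator is $1+o(1)$, and the denominator is at most $\varepsilon^{-2}(\mathcal J(\varphi_j)+o(1))+C_\delta$. These estimates are uniform in $\tau$, $t$, $\varepsilon$ and the estimator.

Sum over $j$ using Bessel's inequality, and integrate over $\tau$. The supremum over $\mathcal A$ dominates the average over $a$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

### 5.2. Proof of Theorem 2(b)

We use rescaled Kolmogorov flows, as in the lower bound for the attractor dimension in [L].

We rely on the following classical result [MS, Y]. For $0<\alpha<1$ and sufficiently large $a_0$, the linearization at $\bar U=(a_0\sin x_2,0)$ has an eigenvalue with positive real part, with eigenfunction vorticity $e^{i\alpha x_1}g(x_2)$ and $g$ $2\pi$-periodic. Fix $\alpha=1/4$ and such an $a_0$.

Consider vorticities $e^{i\theta\cdot x}g(x)$ with $g\in L^2(\mathbb T^2)$. For $\theta\notin\mathbb Z^2$, the linearized operator acting on $g$ has compact resolvent. It depends continuously on $\theta$ as an operator from $H^2$ to $L^2$. So the unstable eigenvalue persists: there is a disc
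$$\mathcal D\subset(0,\tfrac12)\times(-\tfrac12,\tfrac12)$$
centred at $(\frac14,0)$ such that each $\theta\in\mathcal D$ has an eigenvalue $\lambda(\theta)$ with $\operatorname{Re}\lambda(\theta)\ge c$ and $|\lambda(\theta)|\le C$.

Take $U_*(x)=k\bar U(kx)$ and $f=k^3\bar U(kx)$, where $k\asymp G^{1/3}$ is the largest integer with $|f|\le G$. For large $G$, the set $\mathcal D\cap k^{-1}\mathbb Z^2$ has at least $ck^2$ points. By scaling, each such $\theta$ gives a complex eigenfunction $\psi_\theta$ of $L$ on $\mathbb T^2$, with eigenvalue $k^2\lambda(\theta)$ and Fourier support in $k(\theta+\mathbb Z^2)$.

These supports and their negatives are pairwise disjoint. If we normalize $|\psi_\theta|^2=2$, the fields $\varphi_\theta=\operatorname{Re}\psi_\theta\in E$ are therefore orthonormal.

The eigenvalue equation gives $|A\psi_\theta|\le Ck^2|\psi_\theta|+Ck\|\psi_\theta\|$. By interpolation, $|A\psi_\theta|\le Ck^2$ and $\|\psi_\theta\|\le Ck$. Since $hk\le C$, (1) gives $|I\psi_\theta|\le C$. Hence $\mathcal J(\varphi_\theta)\le Ck^{-2}$, and Lemma 10 gives
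$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\mathcal E\ge ck^4\ge cG^{4/3}.\qquad∎$$

### 5.3. Proof of Theorem 3

We place a small unstable vortex inside one cell, chosen so that its unstable mode has a rapidly decaying far field. Constants in this subsection may depend on $n$.

In polar coordinates $(r,\vartheta)$, let $\mathcal U_n$ be the space of functions $g(r)e^{in\vartheta}$ in $L^2(\mathbb R^2)$. For $\xi\in\mathcal U_n$, the stream function is
$$\Delta^{-1}\xi=-\frac{e^{in\vartheta}}{2n}\int_0^\infty\min(r/s,s/r)^ng(s)\,s\,ds .\tag{14}$$

We use the following form of Vishik's instability theorem, due to Castro, Faraco, Mengual and Solera. The construction in [CFMS1, §§2–4] applies to every $n\ge2$; see also [CFMS2].

> For every $n\ge2$ there is a radial $\Omega_0\in C_c^\infty(\mathbb R^2)$ of mean zero, with velocity $\bar U_0\in C_c^\infty$, such that the linearized Euler operator $\xi\mapsto-\bar U_0\cdot\nabla\xi-(\nabla^\perp\Delta^{-1}\xi)\cdot\nabla\Omega_0$ on $\mathcal U_n$ has an eigenvalue $z_0$ with $\operatorname{Re}z_0>0$.

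**Step 1: adding viscosity.** This is a perturbation argument of the kind used in [ABC]. On $\mathcal U_n$, the operator $\bar U_0\cdot\nabla$ is multiplication by a smooth, bounded, purely imaginary function. By (14), the operator $\mathcal C\xi=-(\nabla^\perp\Delta^{-1}\xi)\cdot\nabla\Omega_0$ is Hilbert–Schmidt.

For $\delta\ge0$ and $\operatorname{Re}z>0$, let $S_\delta(z)=(z-\delta\Delta+\bar U_0\cdot\nabla)^{-1}$. Its norm is at most $1/\operatorname{Re}z$. On smooth compactly supported functions, $S_\delta-S_0=\delta S_\delta\Delta S_0$. Thus $S_\delta\to S_0$ strongly, and $S_\delta\mathcal C\to S_0\mathcal C$ in norm, locally uniformly in $z$.

By the analytic Fredholm theorem, $1-S_0\mathcal C$ is invertible on a small circle around $z_0$. Suppose $1-S_\delta\mathcal C$ were invertible on the whole closed disc along a sequence $\delta\to0$. The maximum principle would then bound the inverses at $z_0$ uniformly, contradicting the fact that $1-S_0(z_0)\mathcal C$ has a kernel.

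So for some $\delta>0$ the viscous operator has an unstable eigenvalue. Put $\bar U=\bar U_0/\delta$. Dividing the eigenvalue equation by $\delta$, we obtain $\lambda$ with $\operatorname{Re}\lambda>0$ and a smooth nonzero $\xi=\Delta\psi\in\mathcal U_n$ such that
$$\lambda\xi=\Delta\xi-\bar U\cdot\nabla\xi-\nabla^\perp\psi\cdot\nabla\operatorname{curl}\bar U .$$

For large $r$ this reads $\Delta\xi=\lambda\xi$, so $\xi$ and its derivatives decay exponentially. In that region $\psi-\xi/\lambda$ is harmonic, and by (14) it decays, so it is a multiple of $r^{-n}e^{in\vartheta}$. Hence $\nabla^j\psi=O(r^{-n-j})$ for every $j$. The velocity $\varphi=\nabla^\perp\psi$ therefore satisfies
$$\Delta\varphi-\bar U\cdot\nabla\varphi-\varphi\cdot\nabla\bar U-\lambda\varphi=\nabla\varpi,\qquad\varpi=O(r^{-n}),\quad\nabla\varpi=O(r^{-n-1}).\tag{15}$$

**Step 2: a uniform resolvent bound.** Let $L_R$ be the linearization at $\bar U$ on the torus of side $R$. Let $L_\infty$ be the linearization on divergence-free fields in $L^2(\mathbb R^2)$. It is a relatively compact perturbation of $\Delta$, so its spectrum in the open right half-plane is discrete. Choose a circle $\gamma$ around $\lambda$, lying in that half-plane and avoiding the spectrum.

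We claim that, for all large $R$,
$$\|(z-L_R)^{-1}\|_{L^2\to H^2}\le C\qquad(z\in\gamma).\tag{16}$$
By elliptic estimates it suffices to prove the $L^2\to L^2$ bound. Suppose it fails. Since $L_R$ has compact resolvent, there are then $R_j\to\infty$, $z_j\to z\in\gamma$ and $w_j$ with $|w_j|=1$ and $|(z_j-L_{R_j})w_j|\to0$. Pairing with $w_j$ gives
$$\operatorname{Re}z_j+\|w_j\|^2\le C\int_{\operatorname{supp}\bar U}|w_j(x)|^2dx+o(1).$$
So $w_j$ is bounded in $H^1$ and keeps a positive amount of mass on $\operatorname{supp}\bar U$. A subsequence converges in $L^2_{\rm loc}$ to a nonzero divergence-free $w\in H^1(\mathbb R^2)$. Testing against compactly supported divergence-free fields gives $L_\infty w=zw$. This contradicts the choice of $\gamma$ and proves (16).

**Step 3: an almost invisible unstable direction.** Define $\ell$ by $\ell^{-2}|\Delta\bar U|=G$. Rescale lengths by $\ell$ and times by $\ell^2$. The torus now has side $R=2\pi/\ell$, and the cells have side $\rho=h/\ell\le R$. Here $\rho^2\asymp G/N$, which is large if $c_n$ is small.

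Put the origin at the centre of a quarter of one cell. In the nodal case, choose a quarter whose interior does not contain the node. Let $\chi(x)=\chi_0(x/\rho)$ be a smooth cutoff that equals $1$ for $r\le\rho/10$ and vanishes for $r\ge\rho/5$. Put
$$\varphi_\rho=\nabla^\perp(\chi\psi).$$
This field is supported in one cell, has mean zero, and vanishes at every node. Hence $I\varphi_\rho=0$ for both kinds of data. Also $|\varphi_\rho|\ge c$.

Let $g=(L_R-\lambda)\varphi_\rho$. Then
$$g=\Pi\big[\Delta\varphi_\rho-\bar U\cdot\nabla\varphi_\rho-\varphi_\rho\cdot\nabla\bar U-\lambda\varphi_\rho-\nabla(\chi\varpi)\big].$$
By (15), the bracket is supported in $\rho/10\le r\le\rho/5$ and is $O(\rho^{-n-1})$ there. Thus $|g|\le C\rho^{-n}$.

The vector
$$\zeta=\frac1{2\pi i}\oint_\gamma(z-L_R)^{-1}\varphi_\rho\,dz$$
lies in the complexified unstable space. Since $(z-L_R)\varphi_\rho=(z-\lambda)\varphi_\rho-g$, we have
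$$e^{sL_R}\zeta=e^{\lambda s}\varphi_\rho+\frac1{2\pi i}\oint_\gamma\frac{e^{zs}}{z-\lambda}(z-L_R)^{-1}g\,dz .$$
By (16), the last term has $H^2$ norm at most $C\rho^{-n}e^{cs}$ for $s\le0$. In particular, $|\zeta|\ge c$.

For cells of side $\rho\ge1$, Sobolev's inequality gives $|Iw|\le C\rho\|w\|_{H^2}$. Therefore
$$\int_{-\infty}^0|Ie^{sL_R}\zeta|^2ds\le C\rho^{2-2n}.$$
Either $\operatorname{Re}\zeta$ or $\operatorname{Im}\zeta$ has norm at least $c$. After normalization it satisfies the same bound.

**Step 4: scaling back.** The field $U_*(x)=\ell^{-1}\bar U(x/\ell)$ is a compactly supported radial vortex, so $B(U_*,U_*)=0$. It is therefore a steady state for $f=AU_*$, and $|f|=G$.

In the original units, Step 3 provides a unit vector in $E$ with $\mathcal J\le C\ell^2\rho^{2-2n}$. Since $\varepsilon^2=\sigma^2\ell^2\rho^2/2$, Lemma 10 gives
$$\liminf_{\sigma\to0}\sigma^{-2}\mathcal E\ge c\rho^{2n}\ge c_n(G/N)^n.\qquad∎$$
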